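# An efficient reduction from Asymmetric Path TSP to Asymmetric TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li showed that an $\alpha$-approximation for Asymmetric TSP yields an $(\alpha+\varepsilon)$-approximation for Asymmetric Path TSP, in time $n^{\exp(\mathrm{poly}(1/\varepsilon))}$. We reduce the time to $n^{\mathrm{poly}(1/\varepsilon)}$ for every $\alpha>1$, and to $2^{\mathrm{poly}(1/\varepsilon)}n^{O(1)}$ for every $\alpha>2$. For $\alpha>2$, the path problem therefore has a polynomial-time $(\alpha+o(1))$-approximation. For symmetric distances this holds for every $\alpha>1$, which strengthens the reduction of Traub, Vygen and Zenklusen.

## 1. Introduction

Let $c$ be a directed metric on a set $V$ of $n$ vertices. Asymmetric TSP (ATSP) asks for a cheapest tour of $V$. Path ATSP asks for a cheapest Hamiltonian path from $s$ to $t$; we denote its cost by $\mathrm{OPT}$.

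**Previous results.** Feige and Singh [FS] turned any $\alpha$-approximation for ATSP into a $(2+\varepsilon)\alpha$-approximation for Path ATSP. The best known reduction is due to Li [Li]. It achieves $\alpha+\varepsilon$ in time $n^{f(\varepsilon)}$, where
$$f(\varepsilon)=\exp\big(O(\varepsilon^{-p}\log(1/\varepsilon))\big),\qquad p=\lceil 8(\alpha+1)/(\alpha-1)\rceil .$$
For symmetric metrics, the ratio $\alpha+\varepsilon$ was obtained earlier by Traub, Vygen and Zenklusen [TVZ]. In these reductions the degree of the running time grows as $\varepsilon\to0$, so in polynomial time they lose a positive constant. The best explicit ratio for both asymmetric problems is about $12.26$, due to Hajiaghayi and Yun [HY].

**New results.** Running times omit a fixed polynomial in the encoding length.

**Theorem 1.** *Fix $\alpha>1$, and suppose an oracle returns an $\alpha$-approximate tour of any $U\subseteq V$. There is a constant $C=C(\alpha)$ such that, for every $\varepsilon\in(0,\frac12]$, a deterministic algorithm finds a Hamiltonian $s$–$t$ path of cost at most $(\alpha+\varepsilon)\mathrm{OPT}$. It calls the oracle only on the parts of $O(\log(1/\varepsilon))$ partitions of $V$. Its remaining running time is*

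* *(a) $n^{(1/\varepsilon)^C}$ in general;*
* *(b) $2^{(1/\varepsilon)^C}n^C$ if $\alpha>2$;*
* *(c) $(2\psi)^{(1/\varepsilon)^C}n^C$ if $\psi\ge1$ and $c(u,v)\le\psi\,c(v,u)$ for all $u,v$.*

Taking $\varepsilon=(\log n)^{-1/C}$ gives the following.

**Corollary 2.** *For $\alpha>2$, a polynomial-time $\alpha$-approximation for ATSP yields a polynomial-time $\big(\alpha+(\log n)^{-\Omega(1)}\big)$-approximation for Path ATSP. For metric TSP and Path TSP, the same holds for every $\alpha>1$.*

Part (a) lowers the exponent in Li's theorem exponentially, for every $\alpha$. Part (b) makes the exponent independent of $\varepsilon$. It applies to every known constant-factor guarantee for ATSP. Since the subtour LP has integrality ratio at least 2 [CGK], it also applies to every possible constant guarantee relative to that LP, except exactly 2.

For $\alpha\le2$ and unbounded asymmetry we obtain only (a). The constant $C$ is very large, and we do not improve the number $12.26$.

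**Approach.** We split the instance into dense parts, which go to the oracle, and a sparse skeleton. Any ratio below $\alpha$ on the skeleton is enough. On the skeleton, a dynamic program finds a near-optimal tour that misses only vertices of small total weight. One circulation then picks up the missed vertices. The tour and the circulation each cost about one optimum, which explains the threshold 2.

The dense/sparse distinction comes from Bartal, Gottlieb and Krauthgamer [BGK]. Our loop decomposition adapts the surgery lemma of Hernandez and Spector [HS]. The level cuts of Section 4 and the use of unions of intervals of a reference path follow [Li]. Our landmarks play the role of Arora's portals [Ar].

## 2. Notation, tools, and proof of Theorem 1

Logarithms are binary. Put $d(u,v)=\max\{c(u,v),c(v,u)\}$ and $\mathrm{Ball}(z,\rho)=\{v:d(z,v)\le\rho\}$. Diameters refer to $d$. When an algorithm searches for a ball, it tries only the radii $d(z,v)$.

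Let $\tau(U)$ be the minimum cost of a tour of $U$. We freely shortcut walks. For a path $P$, let $P[U]$ be its edges inside $U$. The *$P$-runs* of $U$ are the maximal subpaths of $P$ inside $U$.

For $K\ge1$, a set $N$ is **$K$-sparse** if $\tau(U)\le K\operatorname{diam}(U)$ for every nonempty $U\subseteq N$.

We use three known results.

**(T1)** [STV, FS] ATSP and Path ATSP have polynomial-time $\kappa$-approximations for an absolute constant $\kappa$. We call their outputs *rough* tours and paths.

**(T2)** [Li, Lemma 5.2, with a rough reference path] Fix $\alpha_0>1$ and $\delta>0$. Given a procedure that returns $\alpha_0$-approximate tours of subsets of $V$, one can approximate Path ATSP on $V$ within $\alpha_0+\delta$. This takes polynomially many calls and polynomial additional time.

**(T3)** [Li, Theorem 4.2 and Lemma 4.3, with rough tours] Let $Q$ be a given Hamiltonian $s$–$t$ path and $P$ an optimal one. Suppose $V$ can be split recursively in two so that every set arising has at most $B$ $P$-runs and at most $B$ $Q$-runs. Without knowing the splits, one can find in time $n^{O(B\log(B+1))}$ a solution of cost at most $c(P)+\kappa\sum_U\tau(U)$, where $U$ ranges over the final sets.

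The rest of the paper proves the following two propositions.

**Proposition 3 (splitting).** *Fix $\beta\in(0,1)$. Let $Q$ be a Hamiltonian $s$–$t$ path of positive cost and let $\xi\in(0,\frac12]$. In polynomial time one can compute a partition $\mathcal P$ of $V$, a number $E\ge0$, and a $\xi^{-O(1)}$-sparse set $N$ that contains $s,t$ and meets every part, with the following properties.*

*From any Hamiltonian $s$–$t$ path $P$ one can compute in polynomial time a number $G(P)\ge0$ and*

1. *tours of the parts of $\mathcal P$, of total cost at most $c(P)-(1-\beta)G(P)+E$;*
2. *an $s$–$t$ path with vertex set $N$, of cost at most $(1+\beta)G(P)+E$.*

*Moreover, $E\le\beta G(Q)+\xi c(Q)$.*

**Proposition 4 (sparse instances).** *Fix $\alpha'>1$. Path ATSP on a $K$-sparse set can be approximated within $\alpha'$ in time*

* *(a) $n^{\mathrm{poly}(K)}$;*
* *(b) $2^{\mathrm{poly}(K)}n^{O(1)}$ if $\alpha'>2$;*
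* *(c) $(2\psi)^{\mathrm{poly}(K)}n^{O(1)}$ if $c(u,v)\le\psi\,c(v,u)$ for all $u,v$.*

**Proof of Theorem 1.** Fix $\alpha'\in(1,\alpha)$, with $\alpha'>2$ in case (b). Fix $\omega\in(0,1)$ with $(1-\omega)\alpha>\alpha'$. Then fix $\beta>0$ so small that
$$(1-\omega)\alpha(1-\beta)\ge\alpha'(1+\beta),\qquad \omega(1-\beta)\ge2\alpha\beta .$$
Put $\xi=(1-\omega)\varepsilon/(8\alpha^2)$.

Given a solution $Q$ of positive cost, apply Proposition 3. We have two collections of tours of the parts: the oracle's tours, and those obtained from $Q$. Splice the cheaper collection into an $\alpha'$-approximate $s$–$t$ path on $N$. Call the result $Q'$.

Let $G^*=G(P^*)$ for an optimal path $P^*$. The cheaper collection costs at most any convex combination of the two costs, so
$$\begin{aligned}
c(Q')\le{}&(1-\omega)\alpha\big(\mathrm{OPT}-(1-\beta)G^*+E\big)\\
&+\omega\big(c(Q)-(1-\beta)G(Q)+E\big)+\alpha'\big((1+\beta)G^*+E\big)\\
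\le{}&(1-\omega)\alpha\,\mathrm{OPT}+\omega c(Q)-\omega(1-\beta)G(Q)+2\alpha E\\
\le{}&(1-\omega)\alpha\,\mathrm{OPT}+(\omega+2\alpha\xi)\,c(Q).
\end{aligned}$$
This recurrence contracts by a factor at most $(1+\omega)/2$. Its fixed point is $\alpha\,\mathrm{OPT}/(1-\varepsilon/(4\alpha))\le(\alpha+\varepsilon/2)\mathrm{OPT}$. Starting from a rough path, $O(\log(1/\varepsilon))$ iterations suffice. Each uses Proposition 4 with $K=\mathrm{poly}(1/\varepsilon)$. ∎

## 3. Proof of Proposition 3

### 3.1 Two covering lemmas

For a partition $\mathcal A$, let $D_{\mathcal A}(U)$ be the total diameter of the parts that meet $U$, and let $D_{\mathcal A}=D_{\mathcal A}(V)$. The partition *generated* by a family of sets is the finest one in which every member lies inside a part.

**Lemma 5 (Vitali).** *If $\mathcal F$ generates $\mathcal A$, then some pairwise disjoint members of $\mathcal F$ have total diameter at least $D_{\mathcal A}/3$.*

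*Proof.* Choose disjoint members greedily, by nonincreasing diameter. Assign every member to a chosen one that meets it and has at least its diameter. The union of the members assigned to $F$ has diameter at most $3\operatorname{diam}(F)$. The diameter of a connected union of sets is at most the sum of their diameters. ∎

**Lemma 6.** *Given a partition $\mathcal A$ and $\mu\ge1$, one can compute a coarsening $\mathcal A^+$ with $D_{\mathcal A^+}\le9\mu D_{\mathcal A}$ such that every set $U$ meeting two parts of $\mathcal A^+$ satisfies $D_{\mathcal A}(U)\le\operatorname{diam}(U)/\mu$.*

*Proof.* For each ball with $\rho\le\mu D_{\mathcal A}(\mathrm{Ball}(z,\rho))$, take the union $F$ of the parts meeting it. These sets generate $\mathcal A^+$. The balls of radius 0 ensure that it is a coarsening.

We have $\operatorname{diam}(F)\le(2\mu+1)D_{\mathcal A}(F)$, so Lemma 5 gives the first claim. If $\operatorname{diam}(U)\le\mu D_{\mathcal A}(U)$ and $z\in U$, then $\mathrm{Ball}(z,\operatorname{diam}U)$ is one of the chosen balls. Hence $U$ lies in one part. ∎

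### 3.2 Loops and layers

Start with the path $Q$. While it has a subpath from $u$ to $v$ of length greater than $4d(u,v)$, take an inclusion-minimal one. Record it as a *loop* $C$, of length $\ell(C)$, and replace it by the *virtual edge* $(u,v)$. A single edge never qualifies, so the process ends.

The final path is the *root*. The loops and the root are the *pieces*. Every original or virtual edge lies in exactly one piece.

Define the *size* of a loop by $\sigma(C)=2\ell(C)$, and put $\sigma(\text{root})=\infty$. The ends of a loop are within distance $\ell(C)/4$, so $\operatorname{diam}(C)\le\sigma(C)$. Summing over loops, $\sum\ell(C)\le c(Q)+\frac14\sum\ell(C)$. Hence the loops have total size at most $\frac83c(Q)$.

The pieces have the following property.

**(∗)** *If $\operatorname{diam}(U)\le\Delta$, then visiting $C\cap U$ in the order of the piece $C$ and returning to the start costs at most $6\min\{\sigma(C),\Delta\}$.*

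Indeed, the cost is at most $\ell(C)+\operatorname{diam}(C)$. By minimality of loops and the stopping rule, the vertices of $C\cap U$ other than the last vertex of $C$ lie on a subpath of length at most $4\Delta$. The at most two remaining edges cost at most $2\Delta$ together.

We now distribute the loops into *layers* $\mathcal L_1,\mathcal L_2,\dots$. While a layer is being built, call $\mathrm{Ball}(z,\rho)$ *saturated* if the loops of this layer contained in it have total size at least $\rho/2$. Scan the unassigned loops by nonincreasing size, and add each one unless it is contained in a saturated ball. The first loop scanned is always added.

For every layer and every ball,
$$\sum_{C\in\mathcal L_i,\ C\cap\mathrm{Ball}(z,\rho)\ne\emptyset}\min\{\sigma(C),\rho\}\le3\rho. \tag{1}$$
To see this, first consider the loops in the sum with size at most $\rho$. They lie in $\mathrm{Ball}(z,2\rho)$, which was unsaturated before the last of them was added. So they contribute at most $2\rho$. There is at most one larger loop in the sum, because the first such loop $C$ saturates $\mathrm{Ball}(z,2\sigma(C))$, which contains all later ones.

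Put $\mu=1+2/\beta$, $g=\beta/(1092\kappa)$ and $\gamma=g/(972\mu^2)$. Let
$$S_i=\xi c(Q)+\sigma(\mathcal L_1)+\dots+\sigma(\mathcal L_i),$$
and let $j\ge1$ be the first index with $j\,\sigma(\mathcal L_j)\le\gamma S_j$. For $1\le i<j$ we have
$$S_i\ge(1+\gamma/i)S_{i-1}\ge(1+1/i)^\gamma S_{i-1}.$$
Thus $j^\gamma\xi c(Q)\le S_{j-1}\le4c(Q)$, and $j\le(4/\xi)^{1/\gamma}$.

Call the root and the loops of the first $j$ layers *outer* pieces. By (1),
$$\sum_{C\text{ outer},\ C\cap\mathrm{Ball}(z,\rho)\neq\emptyset}\min\{\sigma(C),\rho\}\le4j\rho. \tag{2}$$

Let $\mathcal A$ be generated by the balls saturated by $\mathcal L_j$. Call its parts *atoms*. Every loop that is not outer lies in an atom. Lemma 5 gives $D_{\mathcal A}\le12\sigma(\mathcal L_j)$.

Apply Lemma 6 twice. Call the parts of $\mathcal A^+$ *groups*, and put $\mathcal P=(\mathcal A^+)^+$. Both partitions have total diameter at most $D:=81\mu^2D_{\mathcal A}$, and
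$$jD\le gS_j. \tag{3}$$
Let $N_0$ contain one representative of each group. Put $N=N_0\cup\{s,t\}$ and $E=182\kappa jD$.

### 3.3 Sparsity

**Lemma 7.** *$N_0$ is $180j$-sparse. Consequently $N$ is $(180j+4)$-sparse.*

*Proof.* Let $U\subseteq N_0$ have diameter $\Delta>0$. Fix $z\in U$ and put $H=\mathrm{Ball}(z,2\Delta)$. Give each outer piece $C$ the weight $\min\{\sigma(C),2\Delta\}$, and give each atom its diameter as weight. Call outer pieces and atoms *objects*.

Since $H$ meets two groups, (2) and Lemma 6 show that the objects meeting $H$ have total weight at most $8j\Delta+4\Delta/\mu\le10j\Delta$. By (∗), each piece $C$ has a tour of $C\cap H$ costing at most 12 times its weight.

We grow a closed walk $Z$ from $z$ and mark objects as *used*. The invariant is that $Z$ contains $C\cap H$ for each used piece $C$, and a vertex of each used atom.

To add $u\in U$, take a shortest sequence of objects $O_1,O_2,\dots$ that starts with an object containing $u$, ends with the root, and has consecutive objects intersecting. It exists because every edge of $Q$ lies within an object. Put $p_0=u$ and choose $p_i\in O_i\cap O_{i+1}$.

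Let $k$ be the first index such that $O_k$ is used or $O_1,\dots,O_k$ have total weight at least $\Delta$. It exists because the root has weight $2\Delta$. Let $L<\Delta$ be the weight of $O_1,\dots,O_{k-1}$. Each of these objects has diameter at most its weight. So $p_0,\dots,p_{k-1}$ are within distance $L$ of $u$, and lie in $H$.

For $i<k$, add the tour of $O_i\cap H$ if $O_i$ is a piece, and the 2-cycle on $p_{i-1},p_i$ if it is an atom. This costs at most $12L$. It remains to connect $p=p_{k-1}$ to $Z$.

* If $O_k$ is a used piece, then $p$ is already on $Z$.
* If $O_k$ is a used atom, add a 2-cycle of cost at most $2\operatorname{diam}(O_k)$. If $u$ lies in the group containing $O_k$, charge this to $O_k$. This happens at most once per atom. Otherwise Lemma 6, applied to $\{u,p\}$, bounds the cost by $2L/\mu\le L$.
* If $O_k$ is unused, add the 2-cycle on $p,z$. It costs at most $4\Delta$, which is at most 4 times the weight of $O_1,\dots,O_k$. If $O_k$ is a piece, also add the tour of $O_k\cap H$.

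Mark $O_1,\dots,O_k$ as used. In total, each object meeting $H$ is charged at most $12+4+2=18$ times its weight. So $\tau(U)\le180j\Delta$. ∎

### 3.4 Splitting an arbitrary path

Let $P$ be a Hamiltonian $s$–$t$ path. Contract the groups, and decompose the edges of $P$ between different groups into one simple path and some simple cycles. *Select* the path and all cycles that meet two parts of $\mathcal P$. Let $G(P)$ be the cost of the selected edges. Every edge of $P$ between different parts of $\mathcal P$ is selected.

Consider a selected cycle of cost $x$ whose groups have total diameter $y$. The union of these groups has diameter at most $x+y$. Lemma 6 gives $y\le(x+y)/\mu$, that is, $2y\le\beta x$. The groups on the selected path have total diameter at most $D$.

Write $\bar v$ for the representative of the group of $v$. For each selected edge $(u,v)$, take the *connectors* $(u,\bar u)$ and $(\bar v,v)$. Also take $(\bar s,s)$ and $(t,\bar t)$. Each visit of a selected cycle or path to a group accounts for two connectors. So their total cost, in either orientation, is at most $\beta G(P)+2D$.

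For each $X\in\mathcal P$, let $Z_X$ be a rough tour of $N_0\cap X$. By Lemma 7, these tours cost at most $180\kappa jD$ in total.

*Item 1.* Delete the selected edges from $P$, and add the connectors and all $Z_X$. Every vertex now has equal in- and out-degree, and every edge lies inside a part. Every remaining subpath of $P$ is attached to a representative, so every part is connected. This gives the required tours.

*Item 2.* Take the edges $(\bar u,\bar v)$ for all selected $(u,v)$, the edges $(s,\bar s)$ and $(\bar t,t)$, and all $Z_X$. This multigraph is connected and has an Euler trail from $s$ to $t$ through $N$. By the triangle inequality, it costs at most $(1+\beta)G(P)+E$.

*The bound on $E$.* Let $\ell$ be the total length of the outer loops. Their edges are of three kinds.

* Edges inside a part of $\mathcal P$ cost at most $24jD$ in total, by (∗) and (2).
* Original edges between different parts cost at most $G(Q)$.
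* A virtual edge between different parts replaces a loop that lies in no atom, hence an outer loop. These edges cost at most $\ell/4$.

Hence $S_j=\xi c(Q)+2\ell\le\xi c(Q)+64jD+3G(Q)$. Since $g\le1/128$, (3) gives $jD\le2g(\xi c(Q)+3G(Q))$. Multiplying by $182\kappa$ yields $E\le\beta G(Q)+\xi c(Q)$. This proves Proposition 3. ∎

## 4. Ordered partitions

**Lemma 8.** *Let each edge $e$ have a weight $x_e$ that is either 0 or at least $w>0$. Put $W=\sum_ex_ec(e)$ and let $\Theta\ge w$. In polynomial time one can find an ordered partition into blocks of total diameter at most $2W/\Theta$, such that the edges going backward across any one boundary of the order have weight at most $4\Theta(1+\log(\Theta/w))$.*

*Proof.* For a block $U$, choose $a,b\in U$ with $c(a,b)=\operatorname{diam}(U)$. For a *level* $\theta\in[0,\operatorname{diam}U)$, let $u(\theta)$ be the weight of the edges $(v,v')$ inside $U$ with $c(a,v)\le\theta<c(a,v')$. By the triangle inequality, an edge $e$ is counted on a set of levels of measure at most $c(e)$.

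To *cut* $U$ at a set of levels, replace it by the resulting nonempty slabs, in decreasing order of $c(a,\cdot)$. The edges that become backward are exactly those counted at a chosen level.

Start with one block, and repeat the following round.

1. While some block has a level with $u=0$, cut there. This creates no backward weight.
2. If the total diameter is at most $2W/\Theta$, stop.
3. Otherwise, the levels with $w\le u\le\Theta$ have total measure greater than $W/\Theta$, because those with $u>\Theta$ have measure at most $W/\Theta$. They fall into $k=1+\lfloor\log(\Theta/w)\rfloor$ ranges $y\le u<2y$. Choose a range of total measure greater than $W/(\Theta k)$, and cut all blocks at all its levels.

Step 3 makes edges of weighted cost greater than $yW/(\Theta k)$ backward. An edge becomes backward only once, so the chosen values $y$ sum to at most $\Theta k$. Each cut increases the number of blocks, so the process is polynomial.

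Fix a final boundary and a round. At most one block of that round spans the boundary, and the boundary lies in or next to one of its slabs. Every new backward edge across the boundary is counted at one of the at most two levels bounding that slab. So the round adds backward weight at most $4y$. ∎

Apply Lemma 8, with $w=1$, to the edges of two Hamiltonian paths. Between two runs in a union of consecutive blocks, a path crosses one of the two boundaries backward. So every such union has at most
$$B(\Theta)=\lceil1+8\Theta(1+\log\Theta)\rceil \tag{4}$$
runs in each path.

**Proof of Proposition 4(a).** Apply this to an optimal path $P$ and a rough path $Q$, with $\Theta=\lceil2\kappa(1+\kappa)K/(\alpha'-1)\rceil$. Sparsity gives $\kappa\sum_U\tau(U)\le(\alpha'-1)c(P)$, summed over the blocks. Split the sequence of blocks recursively and use (T3). ∎

## 5. Prize-collecting tours in sparse metrics

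**Theorem 9.** *Fix $\delta\in(0,1)$. Let $V$ be $K$-sparse, let $\lambda\ge1$, and let $\pi\ge0$ be vertex penalties with $\pi(V)\le\lambda\tau(V)$. In time $(2\lambda\log n)^{\mathrm{poly}(K)}n^{O(1)}$ one can find a closed walk $Z$, with at least one vertex, such that*
$$c(Z)+\pi(V\setminus Z)\le(1+\delta)\tau(V).$$

The dynamic program behind (T3) chooses the positions of $B$ intervals independently, which puts $B$ in the exponent of $n$. We show that, at a small loss of penalty, one position leaves few choices for all the others.

It suffices to prove the theorem with $O(\delta)$ in place of $\delta$. Put $T=\tau(V)$. We may assume $T>0$ and $n\ge\kappa/\delta$. Scale costs and penalties so that a rough tour costs $n^2$. Then $n^2/\kappa\le T\le n^2$. Round the penalties down to integers, which loses at most $n\le\delta T$.

We use the parameters
$$\Theta=4\kappa(\kappa+2)K/\delta,\qquad B=B(\Theta),\qquad m=4B^3,\qquad h=49mB\Lambda .$$
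Here the integer $\Lambda$ is a sufficiently large polynomial in $\lambda$, $K$ and $\log n$.

### 5.1 Preprocessing

Suppose some $\mathrm{Ball}(z,\rho)$ has at least two vertices and has penalty at least $\Lambda\rho$ outside a heaviest vertex $v$. Move all its penalty to $v$ and delete its other vertices. Repeat while possible. At the end of the algorithm we undo these steps in reverse order, splicing in a rough tour of the ball whenever $v$ is visited.

That tour costs at most $2\kappa K\rho$, which is at most $2\kappa K/\Lambda$ times the penalty moved. Each time a unit of penalty moves, the penalty of its holder at least doubles. So all these tours together cost at most $(2\kappa K/\Lambda)\,\lambda T\log(\lambda n^2)\le\delta T$.

From now on $V$ denotes the remaining vertices, while $n$ and $T$ keep their values. We have:

**(P1)** Apart from one vertex, every $\mathrm{Ball}(z,\rho)$ has penalty at most $\Lambda\rho$.

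Next, shortcut the rough tour to a tour $Q$ of $V$. Consider the move that deletes $\mathrm{Ball}(z,\rho)\setminus\{z\}$ from $Q$ and splices in a rough tour of the ball at $z$. Perform such moves while they save more than 1. After at most $n^2$ moves:

**(P2)** Deleting $\mathrm{Ball}(z,\rho)\setminus\{z\}$ from $Q$ saves at most $2\kappa K\rho+1$.

### 5.2 Cells and landmarks

Regard $Q$ as a path by fixing a first vertex. *Intervals* are sets of consecutive vertices of $Q$. Let $q(v)$ be the cost of $Q$ up to $v$. Let $\mathrm{pos}(v)$ be $q(v)$ plus the total penalty up to and including $v$.

A *scale* is a power of two $r$ with $1\le r\le O(\lambda n^2)$. The *cells* of scale $r$ are the nonempty sets $\{v:ir\le\mathrm{pos}(v)<(i+1)r\}$, for integers $i$. For a cell $J$ with first vertex $a_J$ and last vertex $b_J$, put
$$\mathrm{Near}(J)=\{p:c(a_J,p)+c(p,b_J)\le3r\}.$$

**Lemma 10.** *At each scale, every vertex $p$ lies in $\mathrm{Near}(J)$ for at most $L=O(\Lambda K\log^2n)$ cells $J$.*

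*Proof.* Sort these cells into *windows* according to $\lfloor q(a_J)/r\rfloor$.

We first bound the size of a window. Let $J\ne J'$ be its first and last cells. The subpath of $Q$ from $b_J$ to $a_{J'}$ costs less than $r$, so it lies in $\mathrm{Ball}(p,4r)$. By (P1), it splits into two stretches, along each of which $\mathrm{pos}$ grows by at most $(4\Lambda+1)r$. So the window has $O(\Lambda)$ cells.

To count the windows, take one cell from every thirteenth nonempty window. Let their end vertices be $a_i,b_i$ for $i=1,\dots,k$. Let $A_i$ be the subpath of $Q$ from $a_i$ to $b_{i+1}$, and let $g_i$ be its cost. Then $12r\le g_i\le n^2$. Going through $p$ shows that $c(a_i,b_{i+1})\le6r\le g_i/2$.

Call $i\in\{2,\dots,k-2\}$ *good* if $g_{i-1},g_{i+1}\le2g_i$. For good $i$ and $v\in A_i$, going through $b_{i-1}$ gives
$$c(p,v)\le3r+g_{i-1}+g_i\le4g_i .$$
Going through $a_{i+2}$ likewise gives $c(v,p)\le4g_i$.

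Fix a power of two $y\ge1$, and consider the good indices of one parity with $y\le g_i<2y$. Their subpaths are disjoint and lie in $\mathrm{Ball}(p,8y)$. At most one contains $p$, and deleting the interior of any other saves at least $y/2$. By (P2), there are $O(K)$ of them. Hence there are $O(K\log n)$ good indices.

From any index, repeatedly move to a neighbour whose value $g_i$ is more than twice as large. Within $O(\log n)$ steps we reach a good index or an end of the sequence. So $k=O(K\log^2n)$. ∎

Put $\pi_r(v)=\min\{\pi(v),r\}$. Every cell of scale $r$ has $\pi_r$-weight at most $2r$. Call distinct cells $I,J$ of scale $r$ *adjacent* if
$$\pi_r(I\cap\mathrm{Near}(J))\ge r/\Lambda\quad\text{and}\quad\pi_r(J\cap\mathrm{Near}(I))\ge r/\Lambda .$$
Lemma 10 gives $\sum_J\pi_r(I\cap\mathrm{Near}(J))\le2rL$, so each cell has at most $2L\Lambda$ neighbours.

A *cluster* is the union of a connected set of at most $2B$ cells. There are at most $n(2L\Lambda+1)^{4B}$ clusters per scale.

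For each cluster of scale $r$, list each of its vertices $v$ exactly $\pi_r(v)$ times. Pad the list arbitrarily to a prime length $z\in[4Br,8Br]$. For every $x,y\in\mathbb Z_z$, the vertices in positions $x+iy \bmod z$, for $0\le i<h$, form a *landmark set*.

**Lemma 11.** *Given at most $6m$ subsets of a cluster, each of $\pi_r$-weight at least $r/\Lambda$, some landmark set meets them all.*

*Proof.* If $h\ge z$, take $y=1$. Otherwise, choose $x,y$ uniformly at random. The $h$ positions are uniform and pairwise independent. Each subset occupies at least a $1/(8B\Lambda)$ fraction of the list. By Chebyshev's inequality, it is missed with probability at most $8B\Lambda/h<1/(6m)$. ∎

For all $a,b\in V$, we also count the set consisting of $a$, $b$ and the two ends of $Q$ as a landmark set.

### 5.3 The dynamic program

A *state over* a landmark set $H$ is a pair $(S,M)$. The *territory* $S$ is a union of at most $2B$ intervals with ends in $H$. The list $M$ contains at most $m$ ordered pairs of vertices of $H$.

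A *solution* of the state consists of one walk for each pair, with the given ends. Its *value* is its cost minus the penalty of the vertices of $S$ that it visits. Each state stores the best solution found so far, with walks shortcut to at most $n+1$ vertices.

Initially, use the direct edge for each pair. If $M$ is a single pair $(a,b)$, also try a rough tour of $S\cup\{a\}$ followed by the edge $(a,b)$.

Then perform $\lceil\log n\rceil$ rounds. In each round, for every state $(S,M)$, try all of the following choices:

* a landmark set $H'$;
* at most $4B$ states over $H'$, with pairwise disjoint territories contained in $S$;
* a way to distribute their stored walks among the pairs of $M$, and to order them.

For each pair $(a,b)$ of $M$, join $a$, its assigned walks, and $b$ by direct edges. This gives a solution of $(S,M)$.

Finally, for all $a,b$, close the walk stored for territory $V$ and the single pair $(a,b)$ by the edge $(b,a)$. Return the best of these closed walks.

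There are $(2\lambda\log n)^{\mathrm{poly}(K)}n^{O(1)}$ landmark sets, and $h^{O(m)}$ states over each. A transition involves only two landmark sets. Once these are fixed, there are $h^{O(Bm)}$ choices. This proves the time bound.

### 5.4 Analysis

**A tree of sets.** Apply Lemma 8 to $Q$ and an optimal tour of $V$, both viewed as paths. The blocks have total diameter
$$D\le4n^2/\Theta\le\frac{\delta T}{(\kappa+2)K}.$$
Shortcut the optimal tour to one vertex per block. Then replace each of these vertices by its whole block, in the order of an optimal tour of the block starting there. The resulting path $P$ visits each block consecutively. Closed to a tour, it costs at most $T+KD$.

Build a binary tree of height at most $\lceil\log n\rceil$ over the ordered blocks. Each node $U$ is a union of consecutive blocks, and the leaves are the blocks. By (4), each node has at most $B$ $Q$-runs. It also has at most $B$ $P$-runs, since the construction of $P$ creates no new runs.

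Let $D(U)$ be the total diameter of the blocks in $U$. Let $r(U)$ be the smallest scale strictly larger than
$$c(Q[U])+\pi(U)+c(P[U])+2D(U).$$
Nodes of equal depth are disjoint, so
$$\sum_Ur(U)=O(\lambda T\log n). \tag{5}$$

The *segments* of $U$ are the nonempty intersections of its $Q$-runs with cells of scale $r(U)$. A run meets at most two cells, so $U$ has at most $2B$ segments. Each segment of a child lies in a segment of its parent. The root node has just one segment.

**Removing light interleavings.** Say that $p$ is *between* $a$ and $b$ if all three lie in one $P$-run of $U$ and their blocks occur along $P$ in the order $a,p,b$. Equal blocks are allowed. Then
$$c(a,p)+c(p,b)\le c(P[U])+2D(U)<r(U).$$
So if $a$ and $b$ lie in the same cell $J$ of scale $r(U)$, then $p\in\mathrm{Near}(J)$.

For each node $U$, each $P$-run $F$ of $U$, and each ordered pair $I,J$ of distinct segments of $U$, consider the vertices of $I\cap F$ that are between two (possibly equal) vertices of $J\cap F$. If their total penalty is less than $r(U)/\Lambda$, discard them all. All these decisions are made simultaneously. Node $U$ discards penalty at most $m\,r(U)/\Lambda$. Vertices that are never discarded are *survivors*.

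Two segments of $U$ are *linked* if, in some $P$-run of $U$, each contains a survivor between two (possibly equal) survivors of the other. A *class* of $U$ is the union of the segments in a connected component of this relation.

List the survivors of each $P$-run of $U$ in order. A *strand* is a maximal consecutive part of such a list that lies in one class. We need four facts.

1. *Every class of $U$ lies in a cluster of scale $r(U)$.* For linked segments, neither of the two corresponding sets was discarded. Both therefore have penalty at least $r(U)/\Lambda$. Since $\pi_{r(U)}=\pi$ on $U$, the two cells are equal or adjacent.
2. *Every class of a child lies in a class of the parent, and its strands are consecutive parts of the parent's strands.* Linked segments of the child lie in equal or linked segments of the parent.
3. *A node has at most $m$ strands.* Each change of strand goes from a segment $I$ to an unlinked segment $J$. If the same ordered pair occurred twice in one run, the pattern $I,J,I,J$ would link them. So each run has at most $4B^2$ strands.
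4. *A leaf has at most one strand.* Any two segments with survivors in the same block are linked.

**The induction.** Define the error of a class $Y$ of a node $U$ as follows. If $U$ is a leaf, put $\mathrm{err}(Y)=(\kappa K+1)\operatorname{diam}(U)$ when $Y$ contains survivors, and $\mathrm{err}(Y)=0$ otherwise. If $U$ is not a leaf, put
$$\mathrm{err}(Y)=6m\,r(U)/\Lambda+\sum_i\mathrm{err}(Y_i).$$
Here $Y_1,Y_2,\dots$ are the at most $4B$ classes of the children that partition $Y$.

**Claim.** *Let $R\subseteq S\subseteq Y$, where $R$ is a nonempty set of survivors and $S$ meets each segment of $Y$ in a possibly empty interval. Let $\mathcal W$ be the nonempty paths obtained by restricting the strands of $Y$ to $R$, and let $M$ list their end pairs. If $(S,M)$ is a state, then after as many rounds as the height of $U$, its value is at most*
$$c(\mathcal W)-\pi(R)+\mathrm{err}(Y).$$

*Proof.* At a leaf, $M$ is a single pair by fact 4. The initial solution that tours $S$ gives the bound.

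At an inner node, write $r=r(U)$. Consider the following sequences:

* $R\cap I$ in the order of $Q$, for each segment $I$ of each $Y_i$;
* $R\cap F$ in the order of $P$, for each strand $F$ of each $Y_i$.

There are at most $4B+2m\le3m$ sequences. For each one of penalty at least $r/\Lambda$, take its shortest prefix and its shortest suffix of penalty at least $r/\Lambda$. By fact 1 and Lemma 11, some landmark set $H$ meets all these prefixes and suffixes.

Trim every sequence to the part from its first to its last vertex in $H$. It becomes empty if it avoids $H$. Each sequence loses penalty at most $2r/\Lambda$. Let $R'$ consist of the vertices of $R$ that remain in both of their sequences. Then
$$R\cap H\subseteq R'\qquad\text{and}\qquad\pi(R\setminus R')\le6mr/\Lambda .$$

Put $R_i=R'\cap Y_i$. Let $S_i$ be the union, over the segments $I$ of $Y_i$, of the intervals spanned by $R\cap I\cap H$. The sets $S_i$ are disjoint, and $R_i\subseteq S_i\subseteq S\cap Y_i$.

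Restrict the strands of $Y_i$ to $R_i$, obtaining paths $\mathcal W_i$ with end pairs $M_i$. All their ends lie in $H$. So $(S_i,M_i)$ is a state over $H$, and the induction hypothesis applies whenever $R_i\ne\emptyset$.

By fact 2, the paths of the $\mathcal W_i$ occur one after another along the paths of $\mathcal W$. Joining them in this order, between the ends prescribed by $M$, gives shortcuts of the paths of $\mathcal W$. Hence the joining edges cost at most $c(\mathcal W)-\sum_ic(\mathcal W_i)$.

The program tries the same joining with the stored walks. Since the territories are disjoint, the resulting value is at most $c(\mathcal W)-\pi(R')+\sum_i\mathrm{err}(Y_i)$. ∎

Apply the claim at the root node, with $S=V$ and $R$ the set of all survivors. They form one strand. (If there are no survivors, use a one-vertex walk instead.) Each node has at most $2B$ classes, so the output satisfies
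$$c(Z)+\pi(V\setminus Z)\le T+KD+(\kappa K+1)D+\frac{13mB}{\Lambda}\sum_Ur(U).$$
By (5) and the choices of $\Theta$ and $\Lambda$, this is at most $(1+2\delta)T$. This proves Theorem 9. ∎

## 6. Visiting the missed vertices

We now prove Proposition 4(b) and (c). Subsets of a $K$-sparse set are $K$-sparse. By (T2), it therefore suffices to approximate *tours*, within $2+O(\delta)$ in case (b) and within $1+\delta$ in case (c). Here $\delta\le\frac12$ is a constant that depends only on $\alpha'$. In particular, the degree of the polynomial in (T2) does not depend on $K$.

In both cases the time bound follows from Theorem 9 and the inequality $(\log n)^a\le a^{O(a)}n$, valid for $a\ge2$.

**Proof of (c).** Take a rough tour. If $u$ precedes $v$ on it, put $\pi(v)=c(u,v)+c(v,u)$. Then $\pi(V)\le(1+\psi)\kappa\tau(V)$. Apply Theorem 9, and attach every missed vertex to its predecessor by a 2-cycle. The result is connected and costs $c(Z)+\pi(V\setminus Z)\le(1+\delta)\tau(V)$. ∎

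**Proof of (b).** We may assume that $n$ exceeds a suitable constant. Let $x$ be an optimal solution of the subtour LP. That is, $x$ is a cheapest nonnegative circulation that sends at least one unit into every nonempty proper subset of $V$. Its cost is at most $\tau(V)$. Put
$$\Theta=\frac{\delta}{64\log n},\qquad\lambda=\frac{2(3+\kappa K)}{\Theta},\qquad\pi(v)=\lambda\sum_uc(v,u)\,x_{vu}.$$
Let $Z$ be the closed walk given by Theorem 9. The cost of $x$ on the edges inside $V\setminus Z$ is at most $\pi(V\setminus Z)/\lambda$.

Apply Lemma 8 to $V\setminus Z$, using the edges with $x_e\ge n^{-3}$. The blocks have total diameter $D$, where
$$(3+\kappa K)D\le\pi(V\setminus Z). \tag{6}$$
The ignored edges carry total flow at most $1/n$. So the backward flow across each boundary is at most $16\Theta\log n+1/n\le\delta/2$.

*Cancelling cycles.* Consider the multigraph on the blocks formed by the edges with positive flow between different blocks. Cancel flow along its simple cycles until it is acyclic. Each cycle through a block $U$ crosses one of the two boundaries of $U$ backward. So the flow entering $U$ decreases by at most $\delta$.

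If a cancelled cycle enters $U$ at $a$ and leaves it at $b$, add the cancelled amount to the edge $(b,a)$. This restores flow conservation, at total cost at most $\delta D$.

Now divide the flow by $1-\delta$. We obtain a circulation of cost at most $\tau(V)/(1-\delta)+D$. It sends at least one unit into every block, and its multigraph on the blocks is acyclic.

*Rounding.* For each block $U$, create a *gate* $g_U$, a copy of a vertex of $U$. Reroute one unit of the flow entering $U$ through the gate, replacing an edge $(u,v)$ by $(u,g_U)$ and $(g_U,v)$. This costs at most $2D$ in total.

On the support of the resulting flow, compute a cheapest circulation with at least one unit through each gate. By integrality of flows, we may take it to be integral, and it costs no more. Decompose it into cycles and keep those that contain a gate.

A cycle through $g_U$ enters $U$ from outside. If it avoided $Z$, it would give a closed walk through at least two blocks in the acyclic multigraph. So every kept cycle meets $Z$.

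Therefore $Z$, the kept cycles, and rough tours of all blocks together form a connected Eulerian multigraph on $V$. The block tours cost at most $\kappa KD$. By (6), the total cost is at most
$$c(Z)+(3+\kappa K)D+\frac{\tau(V)}{1-\delta}\le(1+\delta)\tau(V)+\frac{\tau(V)}{1-\delta}\le(2+3\delta)\tau(V).$$
This completes the proofs of Proposition 4 and Theorem 1. ∎
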